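\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Positivity and realization of mixed multiplicities of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $(A,\m)$ be a noetherian local ring with infinite residue field $k$. Let $I$ be an $\m$-primary ideal and $\J=(J_1,\ldots,J_r)$ a sequence of proper ideals whose product $J$ is not nilpotent. Put $d=\dim A/0:J^\infty$, and write $\J^u=J_1^{u_1}\cdots J_r^{u_r}$ for $u\in\NN^r$. For large $v$ and $u$, the length $\ell(I^v\J^u/I^{v+1}\J^u)$ agrees with a polynomial of degree $d-1$, whose leading form we write as
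$$\sum_{\alpha\in\NN^r,\ |\alpha|<d} e_\alpha(I|\J)\,\frac{v^{d-1-|\alpha|}\,u^\alpha}{(d-1-|\alpha|)!\,\alpha!}.$$
The non-negative integers $e_\alpha(I|\J)$ are the {\it mixed multiplicities} of $I$ and $\J$. We put $e_\alpha(I|\J)=0$ for $|\alpha|\ge d$ and call $\{\alpha\mid e_\alpha(I|\J)>0\}$ the {\it support}.

For $r=1$, Trung [Tr, Theorem 3.4] proved that $e_i(I|J)>0$ exactly when $A/(a_1,\ldots,a_i):J^\infty$ has dimension $d-i$, where $a_1,\ldots,a_i\in J$ are filter-regular in two bigraded algebras. He deduced that the support is an interval $\{0,\ldots,\rho\}$ with $\height J-1\le\rho<s(J)$, where $s(J)$ is the analytic spread. Moreover, $\rho=s(J)-1$ if $A/0:J^\infty$ satisfies the {\it first chain condition}, that is, if all its maximal chains of primes have the same length [Tr, Corollaries 3.6 and 3.7]. Criteria of the same kind for several ideals are due to Vi\^et [Vi] and to Trung and Verma [TV]. They imply that the support is an {\it order ideal}: together with $\beta$ it contains every $\alpha\le\beta$ [TV, Corollary 1.8].

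Castillo, Cid-Ruiz, Li, Monta\~no and Zhang [CCLMZ] characterized the positive multidegrees of a multiprojective scheme. For arbitrary ideals this gives a criterion in terms of the components of the algebra $\bigoplus I^v\J^u/I^{v+1}\J^u$ [CCLMZ, Corollary 4.3]. For equigenerated ideals of a standard graded domain it becomes explicit [CCLMZ, Theorem 4.4]: the support is the polymatroid defined by
\begin{equation}\label{poly}
\sum_{i\in S}\alpha_i<s(J_S)\quad\text{for }\emptyset\ne S\subseteq\{1,\ldots,r\},\qquad J_S:=\prod_{i\in S}J_i.
\end{equation}

In special cases the values are restricted as well. The sequence $e_i(I|J)$ is log-convex if $J$ is $\m$-primary, by Teissier [Te] and Rees and Sharp [RS]. Huh [H, Corollary 22] showed that $e_i(\m|J)$ is log-concave if $J$ is an equigenerated ideal of a polynomial ring, and he gave an example [H, Example 23] which answers negatively a question of Trung and Verma on such inequalities for ideals of height $d-1$. These results leave the following open.
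\medskip

\noindent{\bf Problem.} What replaces \eqref{poly} for arbitrary ideals? Which supports, and which values of the mixed multiplicities, actually occur?
\medskip

The first question is answered by the fiber ring $F(\J)=\bigoplus_u\J^u/\m\J^u$. Its Hilbert polynomial $P_{F(\J)}(u)$ counts the minimal generators of $\J^u$ for $u\gg0$.
\medskip

\noindent{\bf Theorem \ref{criterion}.} {\em Suppose that $A/0:J^\infty$ satisfies the first chain condition. For $\alpha\in\NN^r$ the following are equivalent:\par
{\rm (i)} $e_\alpha(I|\J)>0$;\par
{\rm (ii)} $u^\alpha$ divides a monomial of $P_{F(\J)}(u)$;\par
{\rm (iii)} one can choose $\alpha_i+1$ elements of each $J_i$ so that all their images in $F(\J)$ are algebraically independent over $k$;\par
{\rm (iv)} $\J$ has no joint reduction of type $\alpha$.\par
\noindent The elements in {\rm (iii)} can be taken from any given generating sets of the $J_i$.}
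\medskip

Conditions (ii) and (iii) involve neither $I$ nor general elements. Passing to the components of the completion removes the chain condition (Corollary \ref{anyring}). We recover \eqref{poly} whenever $F(\J)$ has only one minimal prime, and we show that \eqref{poly} fails to describe the support already for two monomial ideals in three variables.

Our main result answers the second question. It says that from the height of $J$ onwards the order ideal property is the only restriction, up to the common factor $e(I,A)$, and that this is so in every local ring.
\medskip

\noindent{\bf Theorem \ref{main}.} {\em Let $d=\dim A$, $1\le h\le d$, and let $I$ be any $\m$-primary ideal. For $\alpha\in\NN^r$ with $h\le|\alpha|<d$ let $c_\alpha$ be non-negative integers such that $c_\alpha>0$ whenever $\alpha\le\beta$ and $c_\beta>0$. Then there are ideals $J_1,\ldots,J_r$, all having the radical of one ideal generated by $h$ elements of a system of parameters, such that}
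$$e_\alpha(I|\J)=c_\alpha\, e(I,A)\quad\text{for } h\le|\alpha|<d.$$

For regular rings we obtain a complete list of the possible values.
\medskip

\noindent{\bf Corollary \ref{regular}.} {\em Let $A$ be regular of dimension $d\ge1$. Non-negative integers $c_\alpha$, $|\alpha|<d$, are the mixed multiplicities of some ideals $I,J_1,\ldots,J_r$ of $A$ if and only if $\{\alpha\mid c_\alpha>0\}$ is a non-empty order ideal. If $c_0=1$, one can take $I=\m$.}
\medskip

This may be compared with Huh's description, up to a multiple, of the multidegrees of irreducible subvarieties of $\mathbb P^m\times\mathbb P^n$ [H, Theorem 21]. In the local problem no multiple is needed, the number of ideals is arbitrary, and no inequality survives. We also determine all supports of ideals of a given height, which shows that the range of $\alpha$ in Theorem \ref{main} is optimal (Corollary \ref{supports}), and all functions $S\mapsto s(J_S)$ (Corollary \ref{spreads}).

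The proof of Theorem \ref{main} reverses Trung's theorem. Instead of choosing general elements in given ideals, we start from the elements and build ideals in which they behave like general ones.

There are five sections. Section 1 collects known facts, and Section 2 proves the criterion for positivity. Section 3 builds ideals from given elements, and Section 4 constructs suitable elements. Section 5 contains the applications. The residue field is infinite throughout.

\section{Hilbert polynomials of several ideals}

For a finitely generated $A$-module $M$ let $P_M(\J;v,u)$ be the polynomial which agrees with $\ell(I^v\J^uM/I^{v+1}\J^uM)$ for $v,u\gg0$, and let $E_M(\J;v,u)$ be its leading form. We denote the unit vectors of $\NN^r$ by $\eps_i$.

\begin{Lemma}\label{known} {\rm [Vi, Proposition 3.1, Lemma 3.2], [TV, Theorem 1.2], [VT, Section 2 and Theorem 3.2]}
Let $\bar M=M/0:_MJ^\infty$. If $\bar M=0$, then $P_M=0$. Otherwise $n=\dim\bar M\ge1$, and:\par
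{\rm (i)} $\deg P_M=n-1$, and $v^{n-1}$ has the coefficient $e(I,\bar M)/(n-1)!$;\par
{\rm (ii)} $E_M=\sum\ell(M_\p)E_{A/\p}$, summed over the primes $\p\not\supseteq J$ with $\dim A/\p=n$.
\end{Lemma}

\begin{Lemma}\label{drop} Let $B$ be a factor ring of $A$.\par
{\rm (i)} If $B$ is a domain, $JB\neq0$ and $r\ge2$, then $E_B(\J;v,u)|_{u_i=0}$ is the leading form for the sequence with $J_i$ omitted.\par
{\rm (ii)} If $G\subseteq\m$ and $GB$ is generated by $m\ge1$ elements, then $\deg_wP_B(G;v,w)<m$.
\end{Lemma}

\begin{proof} (i) For fixed large $N$, the polynomial $P_B|_{u_i=N}$ belongs to the module $J_i^NB$ and the shorter sequence. Its part of degree $\dim B-1$ is $E_B|_{u_i=0}$. Since $J_i^NB$ has rank one, Lemma \ref{known} (ii) applies.

(ii) This follows from [Tr, Proposition 3.2], as $s(GB)\le m$.
\end{proof}

We shall also use Rees' lemma on superficial elements.

\begin{Lemma}\label{rees} {\rm [Re, Lemma 1.2], [VDT, Lemma 2.2]}
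Let $L_1,\ldots,L_m$ be ideals of $A$, and suppose that $L_1$ contains a non-zerodivisor. Then there is a non-zerodivisor $a\in L_1$ with
$$(a)\cap L_1^{n_1}\cdots L_m^{n_m}=aL_1^{n_1-1}L_2^{n_2}\cdots L_m^{n_m}$$
for all $n_1\gg0$ and all $n_2,\ldots,n_m\ge0$.
\end{Lemma}

For a sequence $z=z_1,\ldots,z_m$ in $\m$ with $\ell(M/zM)<\infty$, let $e(z,M)$ be the multiplicity symbol [BH, Section 4.7]. It is Samuel's multiplicity if $\dim M=m$ and zero if $\dim M<m$. It is additive in $M$, and it equals $e(z_2,\ldots,z_m,M/z_1M)$ if $z_1$ is a non-zerodivisor on $M$.

Suppose now that $\dim M\le n$ and that $\q\supseteq(z)$ is a prime for which $\dim A/\q=n-m$ and $(M/zM)_\q$ has finite length. Then
\begin{equation}\label{additive}
e(z,M_\q)=\sum_{\p\in\operatorname{Supp}M,\ \dim A/\p=n}\ell(M_\p)\,e(z,(A/\p)_\q).
\end{equation}
Indeed, only primes with $\dim(A/\p)_\q=m$ contribute to the left side, and these satisfy $\dim A/\p\ge n$. Finally, if $z$ is part of a system of parameters of $A$ which generates an ideal $Q$, then Lech's associativity formula [L] reads
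\begin{equation}\label{lech}
e(Q,A)=\sum_{\q\supseteq(z),\ \dim A/\q=\dim A-m}e(z,A_\q)\,e(Q,A/\q).
\end{equation}

\section{Positivity and the fiber ring}

Elements $a_{ij}\in J_i$, $1\le j\le\alpha_i$, form a {\it joint reduction of type $\alpha$} if $\J^u=\sum_{i,j}a_{ij}\J^{u-\eps_i}$ for $u\gg0$. The image in $F(\J)$ of an element chosen from $J_i$ is always taken in degree $\eps_i$.

\begin{Theorem}\label{criterion} Suppose that $A/0:J^\infty$ satisfies the first chain condition. For $\alpha\in\NN^r$ the following are equivalent:\par
{\rm (i)} $e_\alpha(I|\J)>0$;\par
{\rm (ii)} $u^\alpha$ divides a monomial of $P_{F(\J)}(u)$;\par
{\rm (iii)} one can choose $\alpha_i+1$ elements of each $J_i$ so that all their images in $F(\J)$ are algebraically independent over $k$;\par
{\rm (iv)} $\J$ has no joint reduction of type $\alpha$.\par
\noindent The elements in {\rm (iii)} can be taken from any given generating sets of the $J_i$.
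\end{Theorem}

The first step of the proof applies the method of general sections of [Tr], [Vi], [TV] to two Hilbert polynomials at once, and uses the chain condition as in [Tr, Corollary 3.7]. For the link between such sections and joint reductions compare [VDT, Proposition 2.6].

\begin{proof} Write $F=F(\J)$. Let $\Delta_iP(u)=P(u)-P(u-\eps_i)$ and $\Delta^\alpha=\prod\Delta_i^{\alpha_i}$. On polynomials, $\Delta^\alpha$ is the composite of $\partial^\alpha$ with an invertible operator. Hence (ii) means $\Delta^\alpha P_F\ne0$.

(i)$\Leftrightarrow$(ii). By the Artin--Rees lemma, $P_A$ and $P_F$ do not change when we replace $A$ by $A/0:J^\infty$. So assume $0:J^\infty=0$.

Let $B\neq 0$ be a factor ring of $A$ with $0:_BJ^\infty=0$. Choose $a\in J_i$ by applying Lemma \ref{rees} in $B$ to the ideals $J_1,\ldots,J_r,I,\m$, and put $B'=B/aB:J^\infty$. By the Artin--Rees lemma, $(aB:J^\infty)\cap\J^uB\subseteq aB$ for $u\gg0$. Therefore
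$$0\longrightarrow L\J^{u-\eps_i}B\overset{a}{\longrightarrow}L\J^uB\longrightarrow L\J^uB'\longrightarrow0$$
is exact for $u\gg0$, where $L$ is $\m$ or any $I^v$, $v\ge0$. Thus $P_{B'}=\Delta_iP_B$ and $P_{F(\J B')}=\Delta_iP_{F(\J B)}$. The same holds trivially for $B=0$ and $a=0$.

By iteration we find an ideal $Q$ generated by $|\alpha|$ elements such that $B=A/Q:J^\infty$ satisfies
$$P_B=\Delta^\alpha P_A,\qquad P_{F(\J B)}=\Delta^\alpha P_F.$$
If $B=0$, both polynomials vanish, so (i) and (ii) both fail. Let $B\ne0$. Then $\J^uB\ne0$ for all $u$, and (ii) holds by Nakayama's lemma. A minimal prime of $Q:J^\infty$ is minimal over $Q$, so it has height at most $|\alpha|$. The chain condition gives $\dim B\ge d-|\alpha|$. On the other hand, $0\le\dim B-1=\deg\Delta^\alpha P_A\le d-1-|\alpha|$. So $\dim B=d-|\alpha|$. Comparing the coefficients of $v^{d-1-|\alpha|}$ we get $e_\alpha(I|\J)=e(I,B)>0$.

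(ii)$\Leftrightarrow$(iii). Write $F=k[X]/\mathfrak a$, where $X=X_1\sqcup\cdots\sqcup X_r$ and the variables in $X_i$ correspond to given generators of $J_i$. Fix a monomial order, and call $Y\subseteq X$ free if $k[Y]\cap\ini(\mathfrak a)=0$. The ring $k[X]/\ini(\mathfrak a)$ has the Hilbert function of $F$. It has a prime filtration whose factors are shifts of rings $k[Y]$ with $Y$ free, and every maximal free set occurs. Apply $\Delta^\alpha$ to the Hilbert polynomial of such a factor. The result is positive for $u\gg0$ if $|Y\cap X_i|>\alpha_i$ for all $i$, and zero otherwise. So (ii) holds if and only if some free set satisfies these inequalities.

A free set has $k[Y]\cap\mathfrak a=0$. Hence (ii) implies (iii), with elements among the given generators. Conversely, include the elements of (iii) among the generators, and use a lexicographic order in which their variables are the smallest. These variables then form a free set.

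(ii)$\Leftrightarrow$(iv). Let $z$ consist of $\alpha_i$ elements of $F_{\eps_i}$ for each $i$. By Nakayama's lemma, $z$ lifts to a joint reduction if and only if $P_{F/(z)}=0$. In that case the Koszul homology modules of $z$ vanish in degrees $u\gg0$, being finite over $F/(z)$. So their Euler characteristic $\Delta^\alpha P_F$ is zero. Conversely, since $k$ is infinite we can choose $z$ filter-regular, and then $P_{F/(z)}=\Delta^\alpha P_F$.
\end{proof}

\begin{Corollary}\label{anyring} Let $A$ be arbitrary. Then $e_\alpha(I|\J)>0$ if and only if the equivalent conditions {\rm (ii)--(iv)} hold in $\hat A/\p$ for some prime $\p\not\supseteq J$ of the completion $\hat A$ with $\dim\hat A/\p=d$.
\end{Corollary}

\begin{proof} Completion does not change $P_A$, and complete local domains satisfy the first chain condition. Now use Lemma \ref{known} (ii).
\end{proof}

The fiber ring of equigenerated ideals in a standard graded domain is a domain. So the next result extends the criterion of [CCLMZ, Theorem 4.4].

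\begin{Corollary} In the situation of Theorem \ref{criterion}, assume that $F(\J)$ has only one minimal prime. Then the support is defined by \eqref{poly}.
\end{Corollary}

\begin{proof} In the domain $F(\J)_{\rm red}$, the elements of the degrees $\eps_i$, $i\in S$, generate a multigraded domain with diagonal $F(J_S)_{\rm red}$. Its transcendence degree is $s(J_S)+|S|-1$. By Rado's theorem [Ra], finitely many subsets of a matroid have an independent transversal if and only if any $m$ of them have a union of rank at least $m$. Apply this to algebraic independence and to the generating sets of the $J_i$, repeated $\alpha_i+1$ times. Then (iii) becomes $\sum_{i\in S}(\alpha_i+1)\le s(J_S)+|S|-1$ for all $S\neq\emptyset$.
\end{proof}

\noindent{\bf Example.} In $A=k[[x,y,z]]$ let $J_1=(x,yz,y^2)$ and $J_2=(y,xz,x^2)$. The generators of $J_1$ are algebraically independent and have the same degree for the weights $(2,1,1)$. Hence $s(J_1)=3$, and $e_{(2,0)}(I|\J)>0$ by Lemma \ref{drop} (i) and Theorem \ref{criterion}. The same holds for $J_2$ and $e_{(0,2)}(I|\J)$. In particular $\deg P_{F(\J)}\ge2$, so $s(J_1J_2)=3$ and $\alpha=(1,1)$ satisfies \eqref{poly}. However,
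$$J_1J_2=(xy,x^2z,x^3,y^2z,y^3)=xJ_2+yJ_1.$$
So $x,y$ is a joint reduction and $e_{(1,1)}(I|\J)=0$. The support contains $(2,0)$ and $(0,2)$ but not their midpoint.

\section{Ideals with prescribed sections}

From now on $d=\dim A$. In this section we fix an ideal $G\subseteq\m$ and adjoin it to our sequences of ideals, with exponent $w$. That the Artin--Rees lemma controls perturbations of high order is a familiar principle, see e.g. [E]. We need it in the following exact form.

\begin{Lemma}\label{cut} Let $B$ be a factor domain of $A$, and let $f\in G$ be non-zero in $B$. Let $K_1,\ldots,K_r$ be ideals with radical $\sqrt G$. Put $J_1=(f)+G^NK_1$, $J_i=K_i$ for $i>1$, and $B'=B/fB:G^\infty$. Then for all $N\gg0$,
$$P_B(G,\J;v,w,u)-P_B(G,\J;v,w,u-\eps_1)=P_{B'}(G,\K;v,w+Nu_1,u).$$
\end{Lemma}

\begin{proof} We work in $B$. Put $\mathfrak a=fB:G^\infty$ and $L(v,w,u)=I^vG^w\K^u$. The ideal $\bigoplus\mathfrak a\cap L(v,w,u)$ of the noetherian ring $\bigoplus L(v,w,u)$ has finitely many homogeneous generators $z_j$, say of degrees $(v_j,w_j,u^{(j)})$. Every $L(v,w,u)$ contains a power of $G$. So there is an $m$ with $G^mz_j\subseteq fL(v_j,w_j,u^{(j)})$ for all $j$. Let $N\ge m+\max w_j$. For all $v,w,u\ge0$ we get
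$$\mathfrak a\cap L(v,w+N,u)=\sum_jz_jL(v-v_j,w+N-w_j,u-u^{(j)})\subseteq fL(v,w,u),$$
where terms with a negative exponent are omitted.

For $u_1\ge1$ we have
$$I^vG^w\J^u=fI^vG^w\J^{u-\eps_1}+L(v,w+Nu_1,u).$$
The first summand lies in $\mathfrak a$. The second meets $\mathfrak a$ inside $fL(v,w+N(u_1-1),u)$, which is contained in the first. So we obtain an exact sequence
$$0\longrightarrow I^vG^w\J^{u-\eps_1}\overset{f}{\longrightarrow}I^vG^w\J^u\longrightarrow L(v,w+Nu_1,u)B'\longrightarrow0.$$
The assertion follows by comparing these sequences for $v$ and $v+1$.
\end{proof}

Let $V=\{1,\ldots,r\}\times\{1,\ldots,d\}$, viewed as $r$ ordered rows. For $W\subseteq V$ let $W_\alpha$ consist of the first $\alpha_i$ elements of the $i$th row of $W$, for all $i$. It is defined only if the rows of $W$ are long enough. Given elements $f_\nu$, $\nu\in V$, we write $f_T$ for the family $(f_\nu)_{\nu\in T}$.

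\begin{Theorem}\label{flag} Let $1\le h<d$ and $\dim A/G<d$. Let $f_\nu\in G$, $\nu\in V$, be elements such that for every $T\subseteq V$:\par
{\rm (a)} $\dim A/\q\le d-|T|$ for all primes $\q\supseteq(f_T)$ with $\q\not\supseteq G$;\par
{\rm (b)} $G/(f_T)$ can be generated by $\max\{1,h-|T|\}$ elements.\par
\noindent Then there are ideals $J_1,\ldots,J_r$ with radical $\sqrt G$ such that for $h\le|\alpha|<d$,
$$e_\alpha(I|\J)=\sum_\q e(f_{V_\alpha},A_\q)\,e(I,A/\q),$$
summed over the primes $\q\supseteq(f_{V_\alpha})$ with $\q\not\supseteq G$ and $\dim A/\q=d-|\alpha|$.
\end{Theorem}

\begin{proof} Let $W\subseteq V$. Call a prime $\p\not\supseteq G$ {\it $W$-admissible} if $\p\supseteq(f_U)$ and $\dim A/\p=d-|U|$ for some $U\subseteq V\setminus W$. By (a), such a prime is minimal over $(f_U)$ and contains no $f_\nu$ with $\nu\in W$. In particular there are only finitely many. For such $\p$ and for $T\subseteq W$ put $n=\dim A/\p$ and
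$$\chi_T(\p)=\sum_\q e(f_T,(A/\p)_\q)\,e(I,A/\q),$$
summed over the primes $\q\supseteq\p+(f_T)$ with $\q\not\supseteq G$ and $\dim A/\q=n-|T|$. By (a), these are minimal over $\p+(f_T)$.

We claim that there are ideals $J_i$ with radical $\sqrt G$ such that for all $W$-admissible $\p$,
\begin{equation}\label{claim}
E_{A/\p}(G,\J;v,w,u)\equiv\sum_\alpha\chi_{W_\alpha}(\p)\frac{v^{n-1-|\alpha|}u^\alpha}{(n-1-|\alpha|)!\,\alpha!}\pmod{v^{d-h}}.
\end{equation}
Here $\alpha$ runs over the vectors with $|\alpha|<n$ for which $W_\alpha$ is defined. Note that the right side does not involve $w$. We use induction on $|W|$.

For $W=\emptyset$ take all $J_i=G$. Then the left side is $E_{A/\p}(G;v,w+|u|)$. By (b) and Lemma \ref{drop} (ii), a monomial $v^{n-1-j}w^j$ with $j\ge1$ can occur in $E_{A/\p}(G;v,w)$ only if $j<h-|U|=n-(d-h)$. It is then divisible by $v^{d-h}$. Since $\chi_\emptyset(\p)=e(I,A/\p)$, Lemma \ref{known} (i) gives \eqref{claim}.

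Now let $\nu$ be the first element of a non-empty row of $W$, say of row $1$. Put $f=f_\nu$ and $W'=W\setminus\{\nu\}$, and let $\K$ be the ideals found for $W'$. Define $\J$ as in Lemma \ref{cut}, with $N$ large enough for all the rings $B=A/\p$ with $\p$ $W$-admissible. Fix such a $\p$. It is also $W'$-admissible. By Lemma \ref{drop} (i), the leading forms for $(G,\J)$ and $(G,\K)$ agree at $u_1=0$. Hence \eqref{claim} holds at $u_1=0$.

Next take the parts of degree $n-2$ in Lemma \ref{cut}. By Lemma \ref{known} we obtain
$$\frac{\partial}{\partial u_1}E_B(G,\J;v,w,u)=\sum_{\p'}\ell((B/fB)_{\p'})\,E_{A/\p'}(G,\K;v,w+Nu_1,u),$$
summed over the primes $\p'\supseteq\p+(f)$ with $\p'\not\supseteq G$ and $\dim A/\p'=n-1$. The sum may be empty. These primes are $W'$-admissible, so the induction hypothesis computes the right side modulo $v^{d-h}$, and the shift of $w$ has no effect. Since $f$ is a non-zerodivisor on $B$, formula \eqref{additive} for $M=B/fB$ gives
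$$\chi_{T\cup\{\nu\}}(\p)=\sum_{\p'}\ell((B/fB)_{\p'})\,\chi_T(\p')\quad\text{for }T\subseteq W'.$$
As $W'_\alpha\cup\{\nu\}=W_{\alpha+\eps_1}$, the $u_1$-derivatives of the two sides of \eqref{claim} are congruent. This proves the claim.

The $V$-admissible primes are those with $\dim A/\p=d$. Put $W=V$ and $w=0$ in \eqref{claim}, which omits $G$ by Lemma \ref{drop} (i). Multiply by $\ell(A_\p)$ and add. The theorem follows from Lemma \ref{known} (ii) and \eqref{additive}, because $d-1-|\alpha|<d-h$ for $|\alpha|\ge h$.
\end{proof}

For one ideal, suitable elements are easy to write down.
\medskip

\noindent{\bf Example.} {\it Homogeneous ideals.} Let $A$ be the localization of $k[x_1,\ldots,x_d]$ at the origin, and let $c_1,\ldots,c_\rho$ be positive integers, $1\le\rho<d$. Take general linear forms $l_i,l_i'$, $i\le\rho$, and put $\q_i=(l_1,\ldots,l_i)$ and $\q_i'=(l_1,\ldots,l_{i-1},l_i')$. By prime avoidance there is a form $g$ of positive degree which lies in all the ideals $(l_j',l_{j+1})$ and $(l_j',l_{j+1}')$, $j<\rho$, but in no $\q_i$ or $\q_i'$. Apply Theorem \ref{flag} with $h=1$, $G=(g)$, $f_i=gl_i(l_i')^{c_i-1}$ for $i\le\rho$ and $f_i=g$ for $i>\rho$. The ideal $J$ constructed in its proof is homogeneous. For $1\le i\le\rho$ only $\q_i$ and $\q_i'$ contribute to $e_i(\m|J)$, and they contribute $1$ and $c_i-1$. So the mixed multiplicities of $\m$ and $J$ are $1,c_1,\ldots,c_\rho,0,\ldots,0$.

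\section{Realization of mixed multiplicities}

For several ideals we use a family of affine hyperplane arrangements depending on one parameter. For general values of the parameter the hyperplanes meet transversally, which gives one component of each non-empty intersection. At a special value one chosen set of hyperplanes becomes minimally dependent. This adds a component for that set and none for its proper subsets. We then remove the unwanted components by inverting one element, and rescale the variables so that each remaining component has multiplicity $e(I,A)$.

Let $1\le h<d$ and $n=d-2$. Let $c_T$ be non-negative integers, not all zero, indexed by the sets $T\subseteq V$ with $|T|\ge h$. Assume that $c_T=0$ for $|T|>n+1$, and that $c_T>0$ whenever $T\subseteq S$ and $c_S>0$.

Form a finite list of sets $S_p$ in which each $T$ occurs $c_T$ times. For each $T$ with $c_T>0$ and $|T|\le n$, call one index $p$ with $S_p=T$ {\it ordinary}. All other indices are {\it special}. Choose elements $\tau_p\in A$ with distinct residues, and elements $\lambda_\nu\in A$, $\nu\in V$, with distinct residues. In the polynomial ring $A[Y]$ put
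$$\pi_p=Y-\tau_p,\qquad \pi_T=\prod_{p\text{ special},\ S_p\subseteq T}\pi_p.$$
Call a polynomial {\it good} if its values at all $\tau_p$ are units. For special $p$ fix $\nu_p\in S_p$, and define a linear form on vectors $z=(z_\nu)_{\nu\in V}$ by
$$\kappa_p(z)=\sum_{\nu\in S_p}z_\nu\prod_{\nu'\in S_p\setminus\{\nu\}}(\lambda_\nu-\lambda_{\nu'})^{-1}.$$

\begin{Lemma}\label{matrix} There is a matrix $(a_{\nu l})$ over $A[Y]$, with rows indexed by $V$ and columns $a_1,\ldots,a_{n+1}$, which has the following properties.\par
{\rm (M1)} $a_{\nu l}=\lambda_\nu^{l-1}$ for $l<h$.\par
{\rm (M2)} For special $p$, all $\kappa_p(a_l)$ are divisible by $\pi_p$, and $\kappa_p(a_{n+1})/\pi_p$ has a unit value at $\tau_p$.\par
{\rm (M3)} For $|T|\le n$, the minor $D_T$ on the rows $T$ and the first $|T|$ columns is $\pi_T$ times a good polynomial.\par
{\rm (M4)} For all $p$, $a_{\nu,n+1}(\tau_p)=0$ if $\nu\in S_p$. If $|T|=h$ and $T\not\subseteq S_p$, the minor on the rows $T$ and the columns $1,\ldots,h-1,n+1$ has a unit value at $\tau_p$.\par
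\noindent Moreover, $\pi_T$ divides every minor of size $|T|$ on the rows $T$.
\end{Lemma}

\begin{proof} The last assertion follows from the divisibility in (M2), since the $\pi_p$ are pairwise comaximal. Define the first $h-1$ columns by (M1). They are annihilated by $\kappa_p$ by Lagrange's interpolation formula, since $|S_p|\ge h$. For $|T|<h$ we have $\pi_T=1$, and $D_T$ is a Vandermonde determinant, hence a unit.

We choose the other columns one at a time. By the Chinese remainder theorem, the values $a_l(\tau_p)$ and the derivatives $a_l'(\tau_p)$ can be prescribed independently for all $p$. Let $h\le l\le n$, fix $p$, and consider the sets $T$ with $|T|=l$.

Suppose first that $\pi_p$ is not a factor of $\pi_T$. Then all $D_{T\setminus\{\nu\}}(\tau_p)$, $\nu\in T$, are units. So $D_T(\tau_p)$ is a linear form in $a_l(\tau_p)$ whose coefficients are units on $T$ and zero elsewhere. If $p$ is special, then $T\ne S_p$, so this form is not proportional to $\kappa_p$ modulo $\m$. As $k$ is infinite, we can choose $a_l(\tau_p)$, in the kernel of $\kappa_p$ if $p$ is special, so that all these forms have unit values.

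Suppose next that $p$ is special and $S_p\subseteq T$. Up to a unit, $D_T/\pi_p$ is the determinant obtained by replacing the row $\nu_p$ by $(\kappa_p(a_j)/\pi_p)_{j\le l}$. Its value at $\tau_p$ is $\pm D_{T\setminus\{\nu_p\}}(\tau_p)\,\kappa_p(a_l'(\tau_p))$ plus a term which does not depend on $a_l'(\tau_p)$. Since $D_{T\setminus\{\nu_p\}}(\tau_p)$ is a unit, we can choose $a_l'(\tau_p)$ so that these values are units too. This gives (M3).

For the last column put $a_{\nu,n+1}(\tau_p)=0$ for $\nu\in S_p$. The value of a minor in (M4) is a linear form with unit coefficients in the $a_{\nu,n+1}(\tau_p)$, $\nu\in T\setminus S_p$. So a general choice of these entries gives (M4). For special $p$ we also arrange $\kappa_p(a_{n+1}'(\tau_p))=1$, which completes (M2).
\end{proof}

Let $C=A[X_1,\ldots,X_n,Y]$ and $C'=A[X_h,\ldots,X_n,Y]$. Put $X_{n+1}=1$ and
$$\Phi_\nu=\sum_{l=1}^{n+1}a_{\nu l}X_l.$$
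Let $D$ be the product of the good polynomials $D_T/\pi_T$, $|T|\le n$. For $|T|=m\le n$ and $l\le m<j$, let $D_{Tlj}$ be obtained from $D_T$ by replacing column $l$ by column $j$. In $C_D$ define
$$\theta_{Tlj}=\frac{D_{Tlj}/\pi_T}{D_T/\pi_T},\qquad
\Theta_{Tl}=X_l+\sum_{j=m+1}^{n+1}\theta_{Tlj}X_j,\qquad
\mathfrak A_T=(\Theta_{T1},\ldots,\Theta_{Tm}).$$
Each $D\theta_{Tlj}$ is a polynomial in $Y$. By Cramer's rule, $\Phi_\nu=\sum_{l\le m}a_{\nu l}\Theta_{Tl}$ for $\nu\in T$. Hence $(\Phi_T)\subseteq\mathfrak A_T$, with equality wherever $\pi_T$ is invertible. Put
$$\begin{array}{lll}
R_p=S_p,&\mathfrak B_p=\mathfrak A_{R_p}&\text{if $p$ is ordinary},\\
R_p=S_p\setminus\{\nu_p\},&\mathfrak B_p=\mathfrak A_{R_p}+(\pi_p)&\text{if $p$ is special}.
\end{array}$$
In both cases $h-1\le|R_p|\le n$, and $\pi_{R_p}(\tau_p)$ is a unit. By (M2) and (M4),
\begin{equation}\label{point}
(\Phi_{S_p})\subseteq\mathfrak B_p\qquad\text{and}\qquad\theta_{R_p,l,n+1}(\tau_p)=0\ \text{ for }l\le|R_p|.
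\end{equation}

\begin{Lemma}\label{components} There is a multiple $\gamma\in C'$ of $D$ such that all values $\gamma(0,\ldots,0,\tau_p)$ are units and such that, for every $T$ with $|T|\ge h$, the ideals $\mathfrak B_pC_\gamma$ with $S_p=T$ are pairwise comaximal and have the product $(\Phi_T)C_\gamma$.
\end{Lemma}

Here an empty product is the unit ideal.

\begin{proof} Let $\Omega\subset C'$ be the complement of the union of the maximal ideals $\mathfrak M_p'=(\m,X_h,\ldots,X_n,\pi_p)$. It contains $D$. We have to prove finitely many equalities of finitely generated ideals, so it suffices to prove them in $\Omega^{-1}C$. By \eqref{point} they hold at every maximal ideal which does not contain $(\Phi_T)$.

Let $\mathfrak M\supseteq(\Phi_T)$ be a maximal ideal of $\Omega^{-1}C$. By (M1), the map $C'\to C/(\Phi_T)$ is surjective. Hence $\mathfrak M$ contains some $\mathfrak M_p'$. Modulo $\mathfrak M'_p$ we have
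$$\Phi_\nu\equiv\sum_{l<h}\lambda_\nu^{l-1}X_l+a_{\nu,n+1}(\tau_p).$$
So (M4) forces $T\subseteq S_p$, and then $\mathfrak M=(\m,X_1,\ldots,X_n,\pi_p)$. We show that locally at $\mathfrak M$, one of the ideals $\mathfrak B_{p'}$ with $S_{p'}=T$ equals $(\Phi_T)$ and the others are the unit ideal.

Suppose that $p$ is ordinary or $T\ne S_p$. Then $|T|\le n$ and $c_T>0$, so $T$ has an ordinary index. Moreover $\pi_T\notin\mathfrak M$. Hence the ideal $\mathfrak A_T$ of the ordinary index equals $(\Phi_T)$ locally, while the ideal of each special index of $T$ contains the unit $\pi_T$.

Suppose that $p$ is special and $T=S_p$. By (M2), $\kappa_p((\Phi_\nu)_\nu)=\pi_p\Psi$ with $\Psi\notin\mathfrak M$. So $(\Phi_T)=(\Phi_{R_p},\pi_p)=\mathfrak B_p$ locally. The ideal of any other special index $p'$ contains the unit $\pi_{p'}$. If $T$ has an ordinary index, then $\pi_p\Psi\in\mathfrak A_T$. The monic polynomial $\pi_p$ is a non-zerodivisor on $C_D/\mathfrak A_T\cong A[X_{|T|+1},\ldots,X_n,Y]_D$. Hence $\mathfrak A_T$ contains the unit $\Psi$.
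\end{proof}

We now transfer this configuration to $A$.

\begin{Proposition}\label{elements} Let $x_1,\ldots,x_n,y,t$ be any system of parameters of $A$. There are an element $g\in\m$, elements $f_\nu$ of $G=(x_1,\ldots,x_{h-1},g)$ and sequences $b_p$ of length $|S_p|$ in $A$ with the following properties.\par
{\rm (i)} $\dim A/G=d-h$, and $G=(f_T,x_{|T|+1},\ldots,x_{h-1},g)$ for $|T|<h$.\par
{\rm (ii)} The members of $b_p$ are congruent modulo $t$ to distinct members of $x_1,\ldots,x_n,y$.\par
{\rm (iii)} For $|T|\ge h$, the ideals $(b_p)A_g$ with $S_p=T$ are pairwise comaximal and have the product $(f_T)A_g$.\par
{\rm (iv)} No prime $\q\supseteq(b_p)$ with $\dim A/\q=d-|S_p|$ contains $g$.
\end{Proposition}

\begin{proof} Let $N$ exceed the degrees of $D$ and of all $D\theta_{Tlj}$. Let $\eta\in tA$ be obtained by expanding $t^ND(y/t)$. Put $x_{n+1}=1$ and define a map of $A$-algebras
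$$\varphi:C'_D\to A_\eta,\qquad Y\mapsto y/t,\qquad X_l\mapsto x_l/\eta^{\,n+1-l}\quad(l\ge h).$$
Then each $\eta\varphi(\theta_{Tlj})$ is the image of an element of $tA$. For large $N'$, the element $\eta^{N'}\varphi(\gamma)$ is the image of some $g\in\eta A$, and all $g\varphi(a_{\nu j}X_j)$ and $g\varphi(\theta_{Tlj}X_j)$ with $j\ge h$ are images of elements of $A$. Extend $\varphi$ to a map $C_\gamma\to A_g$ by $X_l\mapsto x_l/g^2$ for $l<h$.

By (M1), $g^2\varphi(\Phi_\nu)$ is the image of an element
$$f_\nu\equiv\sum_{l<h}\lambda_\nu^{l-1}x_l\pmod g.$$
By Vandermonde's determinant, this gives the second assertion of (i).

Fix $p$, and put $R=R_p$ and $m=|R|\ge h-1$. For $l<h$, the element $g^2\varphi(\Theta_{Rl})$ is the image of some $b_{pl}\in x_l+gA\subseteq x_l+tA$. For $h\le l\le m$, the element
\begin{equation}\label{scaled}
\eta^{\,n+1-l}\varphi(\Theta_{Rl})=x_l+\sum_{j=m+1}^{n+1}\eta^{\,j-l}\varphi(\theta_{Rlj})\,x_j
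\end{equation}
of $A_\eta$ is the image of some $b_{pl}\in x_l+tA$. Let $b_p$ consist of $b_{p1},\ldots,b_{pm}$, together with $y-\tau_pt$ if $p$ is special. Then (ii) holds. Since $(b_p)A_g=\varphi(\mathfrak B_p)A_g$, Lemma \ref{components} gives (iii).

Let $\q$ be as in (iv). Of the $d-1$ elements
$$b_{p1},\ldots,b_{pm},\ x_{m+1},\ldots,x_n,\ y-\tau_pt,$$
at least $|S_p|$ lie in $\q$. So some prime $\mathfrak r\ne\m$ contains $\q$ and all of them. Together with $t$ they generate an $\m$-primary ideal, hence $t\notin\mathfrak r$. Since $\eta\equiv t^ND(\tau_p)$ modulo $\mathfrak r$, also $\eta\notin\mathfrak r$. Now \eqref{point} and \eqref{scaled} show that $x_h,\ldots,x_n\in\mathfrak r$. Hence $\varphi(\gamma)$ is congruent modulo $\mathfrak rA_\eta$ to the unit $\gamma(0,\ldots,0,\tau_p)$. Thus $g\notin\mathfrak r$, which proves (iv).

The same argument, with the elements $x_1,\ldots,x_n,y-\tau_pt$, shows that $g$ lies in no prime $\q\supseteq(x_1,\ldots,x_{h-1})$ with $\dim A/\q=d-h+1$. So $\dim A/G=d-h$.
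\end{proof}

\begin{Theorem}\label{main} Let $d=\dim A$, $1\le h\le d$, and let $I$ be any $\m$-primary ideal. For $\alpha\in\NN^r$ with $h\le|\alpha|<d$ let $c_\alpha$ be non-negative integers such that $c_\alpha>0$ whenever $\alpha\le\beta$ and $c_\beta>0$. Then there are ideals $J_1,\ldots,J_r$, all having the radical of one ideal generated by $h$ elements of a system of parameters, such that
$$e_\alpha(I|\J)=c_\alpha\, e(I,A)\quad\text{for } h\le|\alpha|<d.$$
\end{Theorem}

\begin{proof} If no $c_\alpha$ is positive, in particular if $h=d$, let all $J_i$ be one ideal generated by $h$ parameters and use Lemma \ref{drop} (ii).

Otherwise define $c_T$ for $|T|\ge h$ as follows. If $T$ lies in no $V_\beta$ with $c_\beta>0$, put $c_T=0$. If it does, put $c_T=c_\alpha$ when $T=V_\alpha$, and $c_T=1$ when $T$ is not of this form. These numbers satisfy the assumptions of this section, and $c_{V_\alpha}=c_\alpha$. Apply Proposition \ref{elements} to a system of parameters, and let $Q$ be the ideal it generates. By (ii), each $b_p$ is part of a system of parameters which generates $Q$.

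We check the hypotheses of Theorem \ref{flag}. For $|T|<h$, property (i) gives (b). It also shows that $f_T$ is part of a system of parameters, which gives (a). For $|T|\ge h$, property (i) gives $G=(f_T,g)$, hence (b). So a prime $\q\supseteq(f_T)$ with $\q\not\supseteq G$ does not contain $g$. By (iii) it contains $b_p$ for exactly one $p$ with $S_p=T$, and $(f_T)A_\q=(b_p)A_\q$. This gives (a). Conversely, by (iii) and (iv), every prime $\q\supseteq(b_p)$ with $\dim A/\q=d-|S_p|$ arises in this way.

Theorem \ref{flag} now yields ideals with radical $\sqrt G$ such that for $h\le|\alpha|<d$,
\begin{equation}\label{final}
e_\alpha(I|\J)=\sum_{p:\ S_p=V_\alpha}\ \ \sum_{\q\supseteq(b_p),\ \dim A/\q=d-|\alpha|}e(b_p,A_\q)\,e(I,A/\q).
\end{equation}
So far $Q$ was arbitrary. If we take for $Q$ a minimal reduction of $I$, then $e(I,A/\q)=e(Q,A/\q)$. By \eqref{lech}, each of the $c_\alpha$ inner sums then equals $e(Q,A)=e(I,A)$.
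\end{proof}

\noindent{\bf Remark.} For a given $I$, the factor $e(I,A)$ cannot simply be omitted: if $I$ is the square of an ideal, all $e_\alpha(I|\J)$ are even.

\section{Applications}

In a regular ring the common factor disappears, and $e_0$ can be prescribed independently of the other values.

\begin{Corollary}\label{regular} Let $A$ be regular of dimension $d\ge1$. Non-negative integers $c_\alpha$, $|\alpha|<d$, are the mixed multiplicities of some ideals $I,J_1,\ldots,J_r$ of $A$ if and only if $\{\alpha\mid c_\alpha>0\}$ is a non-empty order ideal. If $c_0=1$, one can take $I=\m$.
\end{Corollary}

\begin{proof} Necessity follows from Lemma \ref{known} (i) and Theorem \ref{criterion} (ii). For $d=1$ take $I=\m^{c_0}$ and $J_i=\m$. For $d\ge2$ write $Q=\m=(x_1,\ldots,x_n,y,t)$ and put
$$I=(x_1-y,\ldots,x_n-y,\ y^{c_0},\ t).$$
Then $e_0(I|\J)=e(I,A)=c_0$ for every $\J$. If all other $c_\alpha$ vanish, take $J_i=(t)$. Otherwise use \eqref{final} with $h=1$. By Proposition \ref{elements} (ii), $I+(b_p)=\m$ for all $p$. So $e(I,A/\q)=e(\m,A/\q)$ in \eqref{final}, and each inner sum equals $e(\m,A)=1$.
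\end{proof}

The next result extends Trung's bounds on the support to several ideals and proves the converse.

\begin{Corollary}\label{supports} Let $A$ satisfy the first chain condition, and let $1\le h\le d$. A set $\Sigma\subset\NN^r$ is the support for some ideals with $\height(J_1\cdots J_r)=h$ if and only if it is an order ideal and
$$\{\alpha\mid|\alpha|<h\}\subseteq\Sigma\subseteq\{\alpha\mid|\alpha|<d\}.$$
\end{Corollary}

\begin{proof} Let $\height J=h$. Then $0:J^\infty$ is nilpotent, so Theorem \ref{criterion} applies. A joint reduction of type $\alpha$ generates a proper ideal which contains a power of $J$, so $|\alpha|\ge h$. This proves necessity. For the converse apply Theorem \ref{main} to the characteristic function of $\Sigma$. The resulting ideals have height $h$, so their support also contains all $\alpha$ with $|\alpha|<h$.
\end{proof}

For equigenerated ideals of a graded domain, $S\mapsto s(J_S)-1$ is submodular [CCLMZ]. In general the possible functions are the maxima of additive ones.

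\begin{Corollary}\label{spreads} Let $A$ be a catenary domain of dimension $d\ge1$, and let $\sigma$ be a function on the non-empty subsets of $\{1,\ldots,r\}$. There are non-zero proper ideals $J_i$ with $s(J_S)-1=\sigma(S)$ for all $S$ if and only if there is a non-empty set $\Gamma\subseteq\{\alpha\in\NN^r\mid|\alpha|<d\}$ such that
$$\sigma(S)=\max_{\alpha\in\Gamma}\ \sum_{i\in S}\alpha_i\quad\text{for all }S.$$
\end{Corollary}

\begin{proof} The Hilbert polynomial of the fiber ring of $(J_i)_{i\in S}$ has non-negative leading coefficients. So its degree is that of its restriction to the diagonal, namely $s(J_S)-1$. By Theorem \ref{criterion} and Lemma \ref{drop} (i), this degree is the maximum of $\sum_{i\in S}\alpha_i$ over the support. This proves necessity. Conversely, the order ideal generated by $\Gamma$ is a support by Corollary \ref{supports} with $h=1$.
\end{proof}

\noindent{\bf Example.} {\it Ideals of height $d-1$.} Trung and Verma [TV, Question 2.7] asked whether the mixed multiplicities of such ideals obey inequalities of Alexandrov--Fenchel type, and Huh [H, Example 23] showed that they need not. Theorem \ref{main} shows that there is no substitute in the top degree. In a regular local ring of dimension $d\ge2$, the numbers $e_\alpha(\m|\J)$ with $|\alpha|=d-1$ can be arbitrary non-negative integers, for ideals $J_i$ of height $d-1$ with a common radical.
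\medskip

\noindent{\bf Remark.} When a height $h\ge2$ is imposed, we do not determine the possible values of $e_\alpha(I|\J)$ with $|\alpha|<h$. For $h=d$ this is the problem of describing the mixed multiplicities of $\m$-primary ideals, which are subject to the inequalities of [Te] and [RS].

\section*{References}

\noindent [BH] W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge University Press, 1998.\par
\noindent [CCLMZ] F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no and N. Zhang, When are multidegrees positive?, Adv. Math. 374 (2020), 107382.\par
\noindent [E] D. Eisenbud, Adic approximations of complexes, and multiplicities, Nagoya Math. J. 54 (1974), 61--67.\par
\noindent [H] J. Huh, Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs, J. Amer. Math. Soc. 25 (2012), 907--927.\par
\noindent [L] C. Lech, On the associativity formula for multiplicities, Ark. Mat. 3 (1957), 301--314.\par
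\noindent [Ra] R. Rado, A theorem on independence relations, Quart. J. Math. Oxford 13 (1942), 83--89.\par
\noindent [Re] D. Rees, Generalizations of reductions and mixed multiplicities, J. London Math. Soc. 29 (1984), 397--414.\par
\noindent [RS] D. Rees and R.Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.\par
\noindent [Te] B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es, Ann. of Math. 106 (1977), 38--44.\par
\noindent [Tr] N.V. Trung, Positivity of mixed multiplicities, Math. Ann. 319 (2001), 33--63; arXiv:math/0211180.\par
\noindent [TV] N.V. Trung and J.K. Verma, Mixed multiplicities of ideals versus mixed volumes of polytopes, Trans. Amer. Math. Soc. 359 (2007), 4711--4727.\par
\noindent [Vi] D.Q. Vi\^et, Mixed multiplicities of arbitrary ideals in local rings, Comm. Algebra 28 (2000), 3803--3821.\par
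\noindent [VDT] D.Q. Vi\^et, L.V. Dinh and T.T.H. Thanh, A note on joint reductions and mixed multiplicities, Proc. Amer. Math. Soc. 142 (2014), 1861--1873; arXiv:1110.6239.\par
\noindent [VT] D.Q. Vi\^et and T.T.H. Thanh, On some multiplicity and mixed multiplicity formulas, Forum Math. 26 (2014), 413--442.\par

\end{document}
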